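\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{WC}{Ward--Coleman Lemma}
\newtheorem*{corx}{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cen}[2]{\mathrm{C}_{#1}(#2)}
\newcommand{\NU}[1]{\mathrm{V}(#1)}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of Hertweck's theorems\\ on units of $p$-power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a $p$-adic ring and let $N$ be a normal $p$-subgroup of a finite
group $G$ with $\cen{G}{N}\leq N$. Hertweck proved that a finite $p$-group of
augmentation-one units of $RG$ can be conjugated into $G$ if it normalizes
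$N$, and lies in $N$ if it centralizes $N$. We obtain both results from one
elementary induction, in which the conjugating unit is found as a member of a
permutation basis of $RG$. Weiss' criterion for permutation lattices is not
assumed, but is given a short direct proof.
\end{abstract}

\section{Introduction}

The subject of this note goes back to the work of Roggenkamp and Scott on
$p$-adic group rings \cite{RS,Sc}. Their F$^{\ast}$-Theorem concerns a finite
group $G$ with a self-centralizing normal $p$-subgroup $N$. One step of its
proof is to conjugate the image of a Sylow $p$-subgroup under an automorphism
of the group ring back into $G$, once that image is known to normalize $N$.
Hertweck \cite{He} showed that this can be done for every finite $p$-group of
augmentation-one units normalizing $N$. Our aim is a simpler proof of his
results.

By $R$ we always mean a $p$-adic ring, i.e., the ring of integers of a finite
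extension of $\QQ_p$. The prime $p$ and the ramification of $R$ are arbitrary.
We write $\eps$ for the augmentation of a group ring, and $\NU{RG}$ for the
group of units $u$ of $RG$ with $\eps(u)=1$. In the following two theorems of
Hertweck, $G$ is a finite group and $N$ is a normal $p$-subgroup of $G$ with
$\cen{G}{N}\leq N$.

\begin{thmA}
If a finite $p$-subgroup $P$ of $\NU{RG}$ normalizes $N$, then
$uPu^{-1}\leq G$ for some unit $u$ of $RG$.
\end{thmA}

\begin{thmB}
If a finite $p$-subgroup $P$ of $\NU{RG}$ centralizes $N$, then $P\leq N$.
\end{thmB}

The only earlier proof known to us is the one in \cite{He}. (We refer to the
arXiv version.) It quotes two theorems of Weiss \cite{We1,We2}, one on
permutation lattices and one on monomial lattices, and treats $p=2$ by a
calculation with additive commutators and cohomology. Theorem~B is proved
first, by decomposing a bimodule. It implies that $RG$ is free over the group
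of units in question, and a second decomposition then gives Theorem~A. These
steps use relative projectivity, the Mackey formula, the Krull--Schmidt Theorem
and Green's Indecomposability Theorem.

We adjoin the units to $N$ in steps of index $p$. At each step, an explicit
average solves the conjugacy problem modulo $\mathrm{O}_p(G)$ (Section~3).
Weiss' permutation criterion then provides a basis of $RG$, and one element of
this basis is the required unit (Section~4). That unit centralizes $N$, so
Theorem~B needs no separate argument. The criterion itself is proved in
Section~2, without monomial lattices. None of the results listed in the
previous paragraph is assumed. Apart from standard facts such as the lemmas of
Nakayama and Shapiro, we quote only Burnside's theorem that a
$p'$-automorphism of a finite $p$-group $N$ is trivial if it is trivial on
$N/\Phi(N)$ \cite[III, 3.18]{Hu}.

Several ideas are taken from earlier work. The two-sided action on $RG$ comes
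from \cite{RS,We1}, and the plan of applying Weiss' criterion after reducing
modulo $\mathrm{O}_p(G)$ is Hertweck's. Lemma~\ref{class} is also his, and the
pairing of involutions in Proposition~\ref{avg} is adapted from
\cite[Section~2]{He}. The last step of Section~4 is a hands-on use of the
Brauer construction \cite{Br}. The sources for Section~2 are given there.
Like Hertweck, we start from a lemma of Ward \cite{Wa} and Coleman \cite{Co},
whose proof is recalled after Lemma~\ref{fix}.

\begin{WC}
Let $H$ be a $p$-subgroup of a finite group $G$, and let $x\in\NU{RG}$
normalize $H$. Then $x=gc$, where $g\in\mathrm{N}_G(H)$ and $c\in\NU{RG}$
centralizes $H$.
\end{WC}

As noted in \cite{He}, Theorem~B has the following special case.

\begin{corx}
For $G$ as in Theorems~A and B, the central elements of $p$-power order in
$\NU{RG}$ belong to $\mathrm{Z}(G)$.
\end{corx}

\section{Permutation lattices}

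Lattices are left modules, free of finite rank over $R$ unless another ring is
named. A basis is \emph{invariant} under a group if the group permutes it, and
a \emph{permutation lattice} is a lattice with an invariant basis. The
following observation will be used three times.

\begin{lem}\label{fix}
Let a finite $p$-group $S$ permute a basis $Y$ of a lattice $M$, and let
$\lambda\colon M\to R$ be an $S$-invariant linear form. If $\lambda$ takes a
unit value on some vector fixed by $S$, then it takes a unit value on some
element of $Y$ fixed by $S$.
\end{lem}

\begin{proof}
A fixed vector is a linear combination of orbit sums, and $\lambda$ maps the
sum of an orbit of length greater than one into $pR$.
\end{proof}

To deduce the Ward--Coleman Lemma, let $h\in H$ act on $RG$ by
$m\mapsto(xhx^{-1})mh^{-1}$. This action permutes $G$, preserves $\eps$ and
fixes $x$. So it fixes some $g\in G$, which means that $xhx^{-1}=ghg^{-1}$ for
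all $h\in H$.

We turn to Weiss' criterion \cite{We1,We2}; see \cite{MSZ,Es} for
generalizations. We state it for the coinvariants $M_F$, the largest quotient
of $M$ on which $F$ acts trivially. For $RF$-free $M$ they are isomorphic to
the fixed points used by Weiss. The reduction to a central subgroup of order
$p$, the removal of non-trivial orbits and the diagonalization over
$\ZZ_p[\zeta]$ follow his ideas. That extensions of permutation lattices split
is well known (cf.\ \cite[Corollary~6.8]{MSZ}). The saving comes from removing
the orbits from $M$ itself, so that no monomial lattice has to be constructed
and glued to $M_F$.

\begin{prop}[Weiss]\label{weiss}
Let $F$ be a normal subgroup of a finite $p$-group $\Gamma$, and let $M$ be an
$R\Gamma$-lattice which is free over $RF$. If $M_F$ is a permutation lattice
for $\Gamma$, then so is $M$.
\end{prop}

\begin{proof}
We use induction on $|\Gamma|+\operatorname{rank}M$, and may assume $F\neq1$.
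Choose a subgroup $Z=\langle z\rangle\leq F$ of order $p$ which is central in
$\Gamma$, and set $\bar M=M/(z-1)M$. By induction, applied to $\Gamma/Z$ and
$F/Z$, the lattice $\bar M$ has a $\Gamma$-invariant basis $X$. So we may
assume $F=Z$. By Nakayama's Lemma and a comparison of ranks,
\begin{equation}\label{nak}
\text{any lift to $M$ of an $R$-basis of $\bar M$ is an $RZ$-basis of $M$.}
\end{equation}

\emph{Case 1: $\Gamma$ acts trivially on $\bar M$.}
The module $L=(z-1)M$ is annihilated by $1+z+\dots+z^{p-1}$. It is therefore a
lattice over $\ZZ_p[\zeta]$, with $z$ acting as a primitive $p$th root of
unity $\zeta$. Put $\pi=\zeta-1$. For $\gamma\in\Gamma$ we have
$(\gamma-1)M\subseteq L$, whence $(\gamma-1)L\subseteq\pi L$. Thus $\gamma$
acts on $L$ as $1+\pi A$ for an endomorphism $A$ of $L$, and a commutator of
two elements of $\Gamma$ acts as the identity modulo $\pi^2$.

A root of unity $\xi$ of $p$-power order satisfies $\xi^p=1$ if $(\xi-1)/\pi$
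is integral, and $\xi=1$ if $(\xi-1)/\pi^2$ is integral. Applying this to
eigenvalues, we see that $\Gamma$ acts on $L$ through an elementary abelian
group. Hence
\[
\prod_{i=0}^{p-1}\Bigl(A-\frac{\zeta^i-1}{\pi}\Bigr)=0 .
\]
The scalars $(\zeta^i-1)/\pi\equiv i \pmod{\pi}$ differ from each other by
units, so $L$ is the direct sum of the eigenspaces of $\gamma$. As the
operators commute, $L$ is the sum of the common eigenspaces of $\Gamma$.

Consider those $m\in M$ for which $(z-1)m$ lies in a common eigenspace. They
include the kernel of $z-1$, and so they span $M$. If $\gamma$ acts on $(z-1)m$
as $\zeta^i$, then $\gamma m-z^im$ lies in $L$ and is annihilated by $z-1$, so
it is zero. Thus $\Gamma m=Zm$ for each such $m$. Since $R$ is local, we can
choose some of these elements whose images form a basis of $\bar M$. By
\eqref{nak}, their $Z$-orbits form a $\Gamma$-invariant basis of $M$.

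\emph{Case 2: some $x\in X$ has stabilizer $S\neq\Gamma$.}
Let $\lambda\colon\bar M\to R$ be the sum of the coefficients at the elements
of the orbit $\Gamma x$. Since $Z\leq S$, induction gives an $S$-invariant
basis $Y$ of $M$. Its image in $\bar M$ is an $S$-invariant basis, in bijection
with the set of $Z$-orbits on $Y$. As $\lambda(x)=1$, Lemma~\ref{fix} yields
$m\in Y$ such that $S$ fixes $\bar m$ and $\lambda(\bar m)$ is a unit. In
particular, $Sm=Zm$.

The span $R[\Gamma x]$ of $\Gamma x$ is a cyclic module over the local ring
$R\Gamma$. Its unique maximal submodule consists of the vectors on which
$\lambda$ is not a unit, so it is generated by the component of $\bar m$ in
$R[\Gamma x]$. Let $\gamma_1,\dots,\gamma_n$ represent the left cosets of $S$
in $\Gamma$. It follows that the $\gamma_i\bar m$, together with
$X\setminus\Gamma x$, form a basis of $\bar M$. By \eqref{nak}, the
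$\gamma_im$ are part of an $RZ$-basis of $M$. The $RZ$-summand $M'$ which they
generate has the $\Gamma$-invariant $R$-basis $\bigcup_i\gamma_iZm=\Gamma m$.
The quotient $M/M'$ is $RZ$-free, and the image of $X\setminus\Gamma x$ is an
invariant basis of $(M/M')_Z$. By induction, $M/M'$ has an invariant basis.

Finally, $\mathrm{H}^1(T,M')=0$ for every $T\leq\Gamma$, by Shapiro's Lemma and
because a finite group has no non-zero homomorphism to $R$. So a representative
of each orbit on that basis lifts to a vector of $M$ with the same stabilizer.
The orbits of these lifts, together with $\Gamma m$, form an invariant basis
of $M$.
\end{proof}

\section{Conjugacy modulo the Fitting subgroup}

For the rest of the paper, $G$ and $N$ are as in Theorems~A and B. Put
$F=\mathrm{O}_p(G)$ and $\bar G=G/F$. Bars now denote images under
$RG\to R\bar G$, and $b_t$ denotes the coefficient of $b\in R\bar G$ at
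$t\in\bar G$.

\begin{lem}\label{class}
Let $a\in\cen{RG}{N}$.
\begin{enumerate}
\item[(a)] We have $\bar a\in\eps(a)+pR\bar G$. If $\eps(a)$ is a unit, then so
is $a$.
\item[(b)] If $p=2$, then $\bar a_t\in4R$ for all $t\in\bar G$ with
$t^2\neq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $a$ is a linear combination of sums of $N$-conjugacy classes of
$G$. The class of $y$ lies in $yN$, so its sum maps to $|N:\cen{N}{y}|\,\bar y$.
If the index is $1$, then $y\in N$ and $\bar y=1$. This proves the first
assertion of (a). The second follows because the kernel of
$RG\to(R/pR)\bar G$ lies in the Jacobson radical, $F$ being a normal
$p$-subgroup.

For (b), we must show that $|N:\cen{N}{y}|\leq2$ implies $y^2\in F$. Such a $y$
fixes pointwise a subspace of codimension at most one in the
$\mathbb{F}_2$-space $N/\Phi(N)$. So $y^2$ lies in the kernel of the action of
$G$ on that space. By Burnside's theorem and $\cen{G}{N}\leq N$, this kernel is
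a $2$-group, and hence lies in $F$.
\end{proof}

The next proposition is the inductive step for the quotient $\bar G$.

\begin{prop}\label{avg}
Let $H$ be a $p$-subgroup of $G$ containing $N$. Suppose that $x\in\NU{RG}$
normalizes $H$ and that $x^p\in H$. Write $x=gc$ as in the Ward--Coleman Lemma.
Then $w\bar xw^{-1}=\bar g$ for some unit $w$ of $R\bar G$ which centralizes
$\bar H$.
\end{prop}

\begin{proof}
The element $g^{-p}x^p$ lies in $\cen{G}{H}\leq N$, so
$\bar g^{\,p}=\bar x^{\,p}\in\bar H$. Let $B=\cen{R\bar G}{\bar H}$, which has
the $\bar H$-class sums as a basis. By Lemma~\ref{class}(a), $\bar c=1+pf$ with
$f\in B$. Define $R$-linear maps $\sigma,\tau\colon B\to B$ by
\[
\sigma(b)=\bar g^{-1}b\,\bar g,\qquad
\tau(b)=\bar g^{-1}b\,\bar x=\sigma(b)(1+pf).
\]
They preserve the augmentation, agree modulo $p$, and satisfy
$\sigma^p=\tau^p=1$. We have to find a unit of $R\bar G$ in $B$ which is fixed
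by $\tau$.

By induction on $i$, we have
$\tau^i(1)\equiv1+p\sum_{0\leq j<i}\sigma^j(f)\pmod{p^2B}$. Therefore the
average
\[
v=\frac1p\sum_{i=0}^{p-1}\tau^i(1)
\]
belongs to $B$. It is fixed by $\tau$, has augmentation one, and satisfies
$v\equiv1+\sum_{0\leq j<i<p}\sigma^j(f)\pmod{pB}$.

Suppose that $t\neq1$ lies in an $\bar H$-class whose sum is fixed by $\sigma$.
We claim that $v_t\in pR$. Since $\sigma(b)_t=b_t$ for all $b\in B$, we have
\[
v_t\equiv\binom p2 f_t \pmod{pR},
\]
which proves the claim for odd $p$.

Let $p=2$. By Lemma~\ref{class}(b), $f_s\in2R$ whenever $s^2\neq1$, so we may
assume $t^2=1$. The equation $\tau^2(1)=1$ reads $f+\sigma(f)+2\sigma(f)f=0$.
It shows that $\sigma(f)\equiv f\pmod{2B}$ and, on taking coefficients at $t$,
that $f_t=-(\sigma(f)f)_t$. Hence
\[
f_t\equiv\sum_{\substack{rs=t\\ r^2=s^2=1}}f_rf_s \pmod{2R}.
\]
If $(r,s)$ occurs in this sum, then $r\neq s$ and $sr=t^{-1}=t$. So the terms
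come in equal pairs, and $f_t\in2R$. The claim is proved.

The class sums not fixed by $\sigma$ fall into orbits of length $p$, and $v$ is
fixed by $\sigma$ modulo $p$. In view of the claim, there is thus $b\in B$ with
$v\equiv v_1\cdot 1+\sum_{i=0}^{p-1}\sigma^i(b)\pmod{pB}$. Taking augmentations
gives $v_1\equiv1\pmod{pR}$. Now
\[
w=v-\sum_{i=0}^{p-1}\tau^i(b)
\]
is fixed by $\tau$ and lies in $1+pB$, so it is a unit as required.
\end{proof}

\section{Proof of the theorems}

Both theorems follow from a single statement.

\begin{thm}\label{main}
Let $Q$ be a finite $p$-subgroup of $\NU{RG}$ which has $N$ as a normal
subgroup. Then $uQu^{-1}\leq G$ for some unit $u$ of $RG$ which centralizes
$N$.
\end{thm}

\begin{proof}
We use induction on $|Q|$, the case $Q=N$ being trivial. Let $H$ be a normal
subgroup of index $p$ in $Q$ containing $N$. After conjugating $Q$ by a unit
which centralizes $N$, we may assume $H\leq G$. Choose $x\in Q\setminus H$, and
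let $x=gc$ and $w$ be as in Proposition~\ref{avg}. Then
$w\bar Qw^{-1}\leq\bar G$, and
\[
\Gamma=\{(a,y)\in G\times Q\mid \bar a=w\bar yw^{-1}\}
\]
is a $p$-group, of order $|F|\,|Q|$. It contains the normal subgroup
$F\times1$, the subgroup $\Delta=\{(h,h)\mid h\in H\}$ and the element $(g,x)$.

Let $(a,y)\in\Gamma$ act on $RG$ by $m\mapsto amy^{-1}$. This action preserves
$\eps$. The lattice $RG$ is free for $F\times1$, with coinvariants $R\bar G$.
The basis $\bar Gw$ of $R\bar G$ is $\Gamma$-invariant, since
$\bar a(tw)\bar y^{-1}=(\bar at\bar a^{-1})w$ for $t\in\bar G$. By
Proposition~\ref{weiss}, $RG$ has a $\Gamma$-invariant basis $X$.

The group $\Delta$ fixes $1\in RG$, and $\eps(1)=1$. By Lemma~\ref{fix}, some
$u\in X$ centralizes $H$ and has unit augmentation. By Lemma~\ref{class}(a),
$u$ is a unit. We show that $uxu^{-1}\in G$.

The element $u'=gux^{-1}=g(uc^{-1})g^{-1}$ also belongs to $X$ and centralizes
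$H$, and $\eps(u')=\eps(u)$. Put $Z=\cen{G}{H}$. Then $Z\leq N$, so $Zu$ is a
subset of $X$, and it is fixed pointwise by $\Delta$. Let
$\lambda\colon RG\to R$ be the sum of the coefficients, with respect to $X$, at
the elements of $Zu$. This form is invariant under conjugation by $H$ and under
left multiplication by $Z$. Consequently
\[
\lambda(m)\equiv\lambda(1)\,\eps(m)\pmod{pR}
\qquad\text{for all } m\in\cen{RG}{H}.
\]
Indeed, both sides lie in $pR$ if $m$ is the sum of an $H$-class of $G$ with
more than one element, and both equal $\lambda(1)$ if $m\in Z$. It follows that
$\lambda(u')\equiv\lambda(u)=1\pmod{pR}$. As $u'\in X$, this forces $u'=zu$ for
some $z\in Z$, that is, $uxu^{-1}=z^{-1}g$. Since $u$ centralizes $H$ and
$Q=\langle H,x\rangle$, we conclude that $uQu^{-1}\leq G$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $P$ be a finite $p$-subgroup of $\NU{RG}$ normalizing $N$.
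Theorem~\ref{main}, applied to $Q=PN$, gives a unit $u$ centralizing $N$ with
$uPu^{-1}\leq G$. This proves Theorem~A. If $P$ centralizes $N$, then
$uPu^{-1}\leq\cen{G}{N}\leq N$, and so $P\leq u^{-1}Nu=N$. This proves
Theorem~B.
\end{proof}

\end{document}
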